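\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\title{A Short Classification of Spherical Tilings\\ by $12$ Congruent Pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Gao, Shi and Yan proved that every edge-to-edge tiling of the sphere by $12$ congruent pentagons belongs to one of five classes, and Akama and Yan later showed that one class suffices. We give a short and self-contained proof of the stronger statement. Counting arguments restrict the edge lengths and the angles, and one quaternion identity removes the exceptional pentagons. No enumeration of edge or angle patterns on the dodecahedron is needed.
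\end{abstract}

\section{Introduction}

The classification of edge-to-edge tilings of the sphere by congruent polygons began with triangles \cite{so,ua}. The pentagonal case was opened by Gao, Shi and Yan \cite{gsy}, who treated the smallest possible number of tiles, $12$. They showed that every such tiling belongs to one of five classes $T_1,\dotsc,T_5$. Their proof lists edge length patterns and angle patterns on the dodecahedron and then matches the two lists. Akama and Yan \cite{ay} started from this result and proved that $T_1,\dotsc,T_4$ contain only the regular dodecahedron, by solving systems of trigonometric equations in two of the four cases. The subsequent work on more tiles \cite{wy1,wy2,cly2} takes these two papers as its starting point. Our purpose is to obtain their combined result by a short argument.

We keep the setting of \cite{gsy}. A tiling is given by a connected graph on the unit sphere, whose edges are great arcs and whose vertices have degree $\ge 3$. The tiles are the closures of the complementary regions. Congruences may reverse orientation. We do not assume convexity, so an angle may be $\ge\pi$, and we assume no bound on the edge lengths.

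\bigskip

\noindent{\bf Main Theorem}
{\em Every edge-to-edge tiling of the sphere by $12$ congruent pentagons is the tiling in Figure \ref{t5}, for some edge lengths $a,b,c$, not necessarily distinct, and some angles satisfying $3\alpha=\beta+\gamma+\delta=2\pi$.}

\bigskip

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \x in {0,...,4}
{
\coordinate (U\x) at (18+72*\x:0.8);
\coordinate (V\x) at (18+72*\x:1.5);
\coordinate (W\x) at (54+72*\x:2);
\coordinate (X\x) at (54+72*\x:2.9);
}
\draw[gray!30,line width=7pt,line join=round]
 (V0)--(W0)--(V1)--(W1)--(V2)--(W2)--(V3)--(W3)--(V4)--(W4)--cycle;
\draw
 (U1)--(U2)--(U3) (U2)--(V2)
 (V0)--(W0)--(V1) (W0)--(X0)
 (W3)--(V4)--(W4) (V4)--(U4)
 (X1)--(X2)--(X3) (X2)--(W2);
\draw[line width=2pt]
 (U4)--(U0)--(U1) (U0)--(V0)
 (V1)--(W1)--(V2) (W1)--(X1)
 (W2)--(V3)--(W3) (V3)--(U3)
 (X3)--(X4)--(X0) (X4)--(W4);
\draw[dashed]
 (U3)--(U4) (U1)--(V1) (V0)--(W4) (V2)--(W2) (W3)--(X3) (X0)--(X1);
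\foreach \v in {U2,W0,V4,X2,U0,W1,V3,X4}
 \fill (\v) circle (0.11);

\begin{scope}[xshift=6cm]
\draw (90:1.5)--(162:1.5)--(234:1.5);
\draw[line width=2pt] (90:1.5)--(18:1.5)--(306:1.5);
\draw[dashed] (234:1.5)--(306:1.5);
\fill (162:1.5) circle (0.11) (18:1.5) circle (0.11);
\node at (90:1.1) {$\delta$};
\node at (162:1.1) {$\alpha$};
\node at (18:1.1) {$\alpha$};
\node at (234:1.1) {$\beta$};
\node at (306:1.1) {$\gamma$};
\node at (126:1.5) {$a$};
\node at (198:1.5) {$a$};
\node at (54:1.5) {$b$};
\node at (-18:1.5) {$b$};
\node at (270:1.5) {$c$};
\end{scope}
\end{tikzpicture}
\caption{The class $T_5$ and its tile.}
\label{t5}
\end{figure}

In Figure \ref{t5}, the exterior region is the twelfth tile. The thin, thick and dashed edges have lengths $a,b,c$, and in every tile the angles are placed relative to these edges as shown on the right. The black vertices and the gray cycle are used in the proof. This tiling is the class $T_5$ of \cite{gsy}, so the theorem contains the main theorem of \cite{gsy} as well as its refinement in \cite{ay}.

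Following \cite{gsy}, we first consider the combinatorics, the edges and the angles separately, but we extract much less from each. Section \ref{comb} shows that a {\em closed pair} of corners forces the pattern of black vertices in Figure \ref{t5}. Sections \ref{edge} and \ref{angle} restrict the edge lengths and the angles. The conclusions are in substance parts of \cite[Propositions 8, 10--12, 17]{gsy}. The counting of corners in Section \ref{edge} is in the spirit of \cite[Lemma 9]{wy1}. The long case analysis for the angles is replaced by an extremal argument.

Section \ref{main} brings in geometry. Writing the closing condition of a spherical polygon as a product of rotations is classical, and is applied to tilings in \cite{cly1,cly2}. We use the lift of this product to the quaternions. It gives a quick proof of a known comparison of angles (\cite{ccy}, \cite[Lemma 1]{wy2}), and also a sharper inequality that disposes of $T_2,T_3,T_4$ at once. None of the results of the papers above is assumed.

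\section{Combinatorial Conditions}
\label{comb}

From now on, we fix a tiling by $12$ congruent pentagons. We start with a known fact \cite[Lemma 1 and Proposition 5]{gsy}.

\begin{lemma}\label{dodeca}
The boundary of each tile is a simple closed curve, and the tiling is combinatorially the dodecahedron. In particular, it has $20$ vertices, all of degree $3$.
\end{lemma}

\begin{proof}
Suppose the tiles are not simple. Then each tile has two corners at the same vertex. Joining them through the interior of the tile gives a simple closed curve that meets the graph only at this vertex and has edges on both sides. Among the disks bounded by these twelve curves, take one containing the fewest whole tiles. The part of the graph in this disk has at most one vertex of degree $<3$, so it has a cycle. Hence the disk contains a whole tile. The curve of that tile bounds a smaller disk with fewer whole tiles, a contradiction.

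There are $30$ edges, and therefore $20$ vertices by Euler's formula. The degrees add up to $60$, so they all equal $3$. Now replace every tile by a face of the regular spherical dodecahedron, and glue these faces in the same pattern. The result is a closed simply connected surface of constant curvature $1$, and such a surface is isometric to the unit sphere (the Killing--Hopf theorem). On it, adjacent faces are mirror images of each other, so the faces form the regular dodecahedron.
\end{proof}

Fix a model tile, called {\em the pentagon}, and a congruence from it to each tile. Each of its five corners then has exactly $12$ {\em copies} in the tiling, and each vertex contains three corners.

\begin{definition}
Two corners of the pentagon form a {\em closed pair} if their $24$ copies fill $8$ vertices. We call these vertices {\em black} and the other $12$ {\em white}. An edge is white if both its ends are white.
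\end{definition}

\begin{lemma}\label{closed}
The corners in a closed pair are not adjacent, and up to a symmetry of the dodecahedron, the black vertices are those in Figure \ref{t5}.
\end{lemma}

\begin{proof}
Every tile has exactly two black vertices. Suppose they are adjacent, and let $uv$ be an edge with black ends. The tile at $u$ not containing $uv$ has a black vertex $w$ adjacent to $u$. Then the tile containing $uv$ and $uw$ has three black vertices, a contradiction.

It follows that each tile has exactly one white edge. We call the vertex opposite to it the {\em tip} of the tile. Either the white edge or the tip determines the colors in the tile. There are $6$ white edges, and they are disjoint because two edges at a vertex lie in a common tile. Hence
\begin{equation}\label{tip}
\parbox{0.8\textwidth}{each white vertex lies on exactly one white edge, and is the tip of exactly one tile, namely the one not containing that edge.}
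\end{equation}

Suppose we know the colors in one tile. By \eqref{tip}, we know the white edge at each of its three white vertices. Every neighboring tile contains one of these vertices, so we know its white edge or its tip, and therefore its colors. Thus one tile determines the whole coloring, which must be the one in Figure \ref{t5}.
\end{proof}

\section{Edge Length Conditions}
\label{edge}

In this section, $a,b,c$ are distinct lengths. We name edges, corners and vertices by the lengths involved, as in $b$-edge, $ab$-corner and $a^2b$-vertex. A corner is {\em pure} if its two edges have the same length, and {\em mixed} otherwise.

\begin{lemma}\label{zigzag}
If the pentagon has exactly two $b$-edges and they are adjacent, then no vertex has exactly two $b$-edges.
\end{lemma}

\begin{proof}
Suppose $v$ has exactly two $b$-edges, and let $vu$ be one of them. Of the two tiles along $vu$, one has its $b^2$-corner at $v$, and the other must have its $b^2$-corner at $u$. The third edge at $u$ is not a $b$-edge, because it belongs to the first tile. So $u$ also has exactly two $b$-edges. Continuing, we get a path of $b$-edges that turns alternately left and right. Up to symmetry, such a path in the dodecahedron is the gray cycle in Figure \ref{t5}. Each of the five neighbors of the central tile has both its $b$-edges on this cycle. This leaves no $b$-edge for the central tile, a contradiction.
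\end{proof}

\begin{proposition}\label{edges}
The edge lengths of the pentagon, in cyclic order, are one of the following.
\begin{enumerate}
\item $a,a,b,b,c$. The copies of the $a^2$-corner fill four vertices, and so do the copies of the $b^2$-corner.
\item $a,a,a,a,b$ or $a,a,a,b,b$. There are twelve $a^2b$-vertices, which contain all the mixed corners, and there is an $a^3$-vertex.
\item $a,a,a,a,a$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by the number of pure corners in the pentagon. Four or more give the third statement.

Suppose there is no pure corner. Then edges of equal length are disjoint, so the tiling has at most $10$ edges of each length. A length occurring twice in the pentagon would give $12$ edges, so the five lengths are distinct. The three edges at a vertex then correspond to three pairwise adjacent edges of the pentagon, which is impossible.

Suppose there is one pure corner. The lengths are $a,a,x,y,z$, where the sets $\{a,y\}$ and $\{x,z\}$ are disjoint. Each mixed corner takes one length from each set. At any vertex, two of the three edges have lengths in the same set, and so form a pure corner. This requires $20$ pure corners, but there are only $12$.

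Suppose there are two pure corners. The lengths are $a,a,b,b,c$ or $a,a,a,b,c$. In the former case, Lemma \ref{zigzag} applies to both $a$ and $b$, and gives the first statement. In the latter case, there is no $b^2$-corner or $c^2$-corner, so the copies of the $bc$-corner lie at twelve $abc$-vertices. These use up all $36$ mixed corners. The two pure corners then form a closed pair and are adjacent, contrary to Lemma \ref{closed}.

Suppose there are three pure corners. The lengths are $a,a,a,a,b$ or $a,a,a,b,b$. No vertex has exactly two $b$-edges, by the absence of $b^2$-corners or by Lemma \ref{zigzag}. Hence the $24$ mixed corners lie in pairs at twelve $a^2b$-vertices. At most four of the other eight vertices are $b^3$-vertices, and the rest are $a^3$-vertices.
\end{proof}

\section{Angle Conditions}
\label{angle}

Let $\alpha=\frac{2\pi}{3}$. The {\em excess} of a corner is its angle minus $\alpha$. The three excesses at any vertex add up to $0$. Summing over the vertices, we see that the five excesses of the pentagon also add up to $0$.

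\begin{proposition}\label{angles}
One of the following holds.
\begin{enumerate}
\item Exactly two corners of the pentagon have excess $0$, and they form a closed pair.
\item The excesses are $0,0,0,t,-t$ in some order, with $t\ge 0$.
\item The excesses are $0,t,-t,2t,-2t$ in some order, with $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume the excesses are not all $0$, and choose a corner whose excess $m$ has the largest absolute value. We will only use the vanishing of the sums above, so we may change all signs and assume $m>0$. At a vertex containing a copy of the chosen corner, the other two excesses are $\ge -m$ and add up to $-m$, so both are $\le 0$. Therefore the $12$ copies lie at $12$ different vertices. Call these vertices {\em high}, and the other $8$ {\em low}.

Two different corners of the pentagon have excesses $p,q\le 0$ with $p+q=-m$. This is clear if, at some high vertex, the other two corners are copies of different corners. If not, then $24$ corners in the tiling have excess $-\frac{m}{2}$, and they cannot all be copies of one corner. The five excesses are therefore
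\[
m,\;p,\;q,\;r,\;-r,\qquad r\ge 0.
\]

Suppose $r=0$. If $p$ or $q$ is $0$, we have the second statement. Otherwise $-m$ is not an excess, so no high vertex has a corner of excess $0$. The $24$ corners of excess $0$ then fill the $8$ low vertices, and we have the first statement.

Suppose $r>0$. The $12$ copies of the corner of excess $r$ lie at the $8$ low vertices, so two of them share a vertex. The third excess there is $-2r$. We may thus assume $p=-2r$ and $q=2r-m$. If $q=0$, we have the third statement.

It remains to exclude $q<0$, in which case no excess is $0$. Consider any vertex containing the excess $-r$. It contains a positive excess, and this is not $r$, since the third would be $0$. Its excesses are therefore $m,-r,r-m$. As $r-m<q<0$, the excess $r-m$ equals $-r$ or $p$. The former gives $q=0$. Hence $r-m=-2r$, which gives $q=-r$. So the excess $-r$ occurs $24$ times in the tiling, always at a vertex with excesses $3r,-r,-2r$. This is impossible with $20$ vertices.
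\end{proof}

\section{Proof of Main Theorem}
\label{main}

We need one geometric lemma. We denote a vertex of a pentagon and the interior angle at it by the same letter. Note that two adjacent edges of equal length in a simple pentagon are shorter than $\pi$, for otherwise they would meet again at the antipode of their common vertex.

\begin{lemma}\label{geom}
Let $ABCDE$ be a simple spherical pentagon with $AB=AE=l$ and $CD=w$, and let $\eta=\frac12(E-B)$ and $\nu=\frac12(C-D)$.
\begin{enumerate}
\item If $BC=DE$, then
\begin{equation}\label{jpart}
\sin\tfrac w2\,\sin\nu=\sin l\,\sin\tfrac A2\,\sin\eta.
\end{equation}
In particular, $E-B$ and $C-D$ are both positive, both negative, or both zero.
\item If $BC=DE=l$, $A+B+E=2\pi$ and $B\ne E$, then $|C-D|>|E-B|$.
\item If $B=E$, $C=D\ne\pi$ and $w\ne\pi$, then $BC=DE$.
\end{enumerate}
\end{lemma}

The sign rule in the first part is the comparison from \cite{ccy,wy2}, and the third part is a case of \cite[Lemma 21]{gsy}.

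\begin{proof}
Regard the sphere as the set of unit imaginary quaternions. To a unit quaternion $g$, assign the point $gkg^{-1}$ and the tangent vector $-gjg^{-1}$ at that point. This is a double covering of the unit tangent bundle. Multiplying $g$ on the right by $e^{is/2}$ moves forward by distance $s$ along a great circle, and multiplying by $e^{k\theta/2}$ turns left by $\theta$.

Walk once around the pentagon in the order $C,B,A,E,D$. After a reflection if necessary, the interior is on the left. The point and direction trace a loop in the unit tangent bundle. Project stereographically from a point not on the boundary. Hopf's theorem of turning tangents \cite{h} says that the tangent of a piecewise smooth simple closed plane curve without cusps turns by $\pm2\pi$ in total. So our loop is homotopic to one full turn at a fixed point, and the product of the factors along the walk is $e^{\pm k\pi}=-1$.

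Put $m=BC$, $n=DE$, and move the last three factors to the right side. Using $ie^{k\theta}=e^{-k\theta}i$, we get
\begin{align}
e^{im/2}\,Y\,e^{in/2}
&=-e^{k(C-\pi)/2}\,e^{-iw/2}\,e^{k(D-\pi)/2} \nonumber\\
&=\cos\tfrac w2\,e^{k(C+D)/2}+\sin\tfrac w2\,(i\cos\nu+j\sin\nu), \label{close}
\end{align}
where
\[
Y=e^{k(\pi-B)/2}\,\bigl(e^{il/2}\,e^{k(\pi-A)/2}\,e^{il/2}\bigr)\,e^{k(\pi-E)/2}.
\]
The factor in parentheses equals $\sin\frac A2\,e^{il}+k\cos\frac A2$. With $\sigma=\frac12(B+E)$, the first three components of $Y=Y_1+Y_ii+Y_jj+Y_kk$ are therefore
\begin{gather*}
Y_1=-\cos l\,\sin\tfrac A2\,\cos\sigma-\cos\tfrac A2\,\sin\sigma,\\
Y_i=\sin l\,\sin\tfrac A2\,\cos\eta,\qquad
Y_j=\sin l\,\sin\tfrac A2\,\sin\eta.
\end{gather*}
Moreover, the left side of \eqref{close} is
\begin{equation}\label{left}
e^{i(m+n)/2}(Y_1+Y_ii)+e^{i(m-n)/2}(Y_jj+Y_kk).
\end{equation}

For the first part, we have $m=n$, and the $j$-components of \eqref{close} and \eqref{left} give \eqref{jpart}. The sign rule follows because $\sin\frac w2$, $\sin l$, $\sin\frac A2$ are positive and $|\eta|,|\nu|<\pi$.

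For the second part, $\sigma=\pi-\frac A2$ gives $Y_1=(1-\cos l)\sin\frac A2\cos\sigma$. Since $m=n=l$, the $i$-components give
\[
\sin\tfrac w2\,\cos\nu
=\sin l\,\sin\tfrac A2\,\bigl((1-\cos l)\cos\sigma+\cos l\,\cos\eta\bigr).
\]
Multiply this by $\sin\eta$, and subtract it from \eqref{jpart} multiplied by $\cos\eta$. By $\cos\eta-\cos\sigma=2\sin\frac B2\sin\frac E2$, the result is
\[
\sin\tfrac w2\,\sin(\nu-\eta)
=2\sin l\,(1-\cos l)\,\sin\tfrac A2\,\sin\tfrac B2\,\sin\tfrac E2\,\sin\eta.
\]
By symmetry, we may assume $\eta>0$. Then $\eta,\nu\in(0,\pi)$ by the first part, and $\sin(\nu-\eta)>0$ by the last equality. Hence $\nu>\eta$.

For the third part, we have $\eta=\nu=0$, and the $j$- and $k$-components give
\[
e^{i(m-n)/2}\,Y_k=\cos\tfrac w2\,\sin C\ne0.
\]
So $e^{i(m-n)/2}$ is real. Since $|m-n|<2\pi$, we get $m=n$.
\end{proof}

The next result is the way we recognize the class $T_5$.

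\begin{proposition}\label{criterion}
If two corners of angle $\alpha$ form a closed pair, then the tiling is the one in the Main Theorem.
\end{proposition}

\begin{proof}
By Lemma \ref{closed}, the coloring is that of Figure \ref{t5}. Let the edge lengths of the pentagon be $c,p,p',q',q$ in cyclic order, starting with the white edge. Then the edges at the tip have lengths $p',q'$. By \eqref{tip}, each of the $24$ non-white edges contains the tip of exactly one of its two tiles. Reading each length in that tile, we get twelve $p'$ and twelve $q'$. Reading it in the other tile, we get twelve $p$ and twelve $q$.

If $p\ne p'$, it follows that $p'=q$ and $q'=p$. Then every corner at a black vertex lies between a $p$-edge and a $q$-edge, with $p\ne q$. This is impossible at a vertex of degree $3$. Hence $p=p'$ and $q=q'$. We call these lengths $a$ and $b$, and name the angles as on the right of Figure \ref{t5}. The sum of the excesses gives $\beta+\gamma+\delta=2\pi$.

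The three edges at a black vertex now have the same length. If $a\ne b$, every tile has one black $a^3$-vertex and one black $b^3$-vertex. Their positions in one tile determine their positions in all tiles, so up to exchanging the names $a,\beta$ with $b,\gamma$, the lengths are those in Figure \ref{t5}. The colors and the lengths determine the positions of the angles. If $a=b$, the lengths are as in Figure \ref{t5} automatically. Lemma \ref{geom}(1), with $A$ the tip, gives $\beta=\gamma$, so the angles are also as in the figure.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Proposition \ref{criterion}, we may assume that the second or third statement of Proposition \ref{angles} holds. We go through the edge lengths in Proposition \ref{edges}.

\medskip

{\bf Case} $a^2b^2c$.

The $a^2$-corner and the $b^2$-corner form a closed pair. Each has angle $\alpha$, because three copies of it fill a vertex. Proposition \ref{criterion} applies.

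\medskip

{\bf Cases} $a^4b$ and $a^3b^2$.

Label the pentagon so that $A$ is opposite to the $b$-edge for $a^4b$, and is the $b^2$-corner for $a^3b^2$. Then $AB=AE$ and $BC=DE$. One of the pairs $\{B,E\}$, $\{C,D\}$ is pure and the other is mixed. Let $x,y$ be the excesses of the mixed corners. The three pure corners have total excess $z=-x-y$. Each of the twelve $a^2b$-vertices contains two mixed corners and one $a^2$-corner.

\medskip

{\bf Subcase 1.} At every $a^2b$-vertex, the mixed corners have total excess $x+y$.

The $a^2$-corners at these vertices all have excess $z$. So the pure corners of the pentagon have excesses $z,u,-u$ for some $u$, and only $\pm u$ remain for the other eight vertices. A sum of three numbers $\pm u$ vanishes only if $u=0$. If $z\ne 0$, the two pure corners of excess $0$ form a closed pair, and Proposition \ref{criterion} applies.

If $z=0$, all pure corners have angle $\alpha$. Lemma \ref{geom}(1) gives $x=y$, so all five angles are $\alpha$. Relabel the pentagon so that $DE,EA,AB$ are $a$-edges and $BC$ is a $b$-edge. The edge $CD$ is adjacent to an edge of the same length, so it is shorter than $\pi$. Lemma \ref{geom}(3) gives $a=b$, a contradiction.

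\medskip

{\bf Subcase 2.} Otherwise.

Now $x\ne y$, and some vertex contains two copies of one mixed corner. Since both mixed corners have $12$ copies, another vertex contains two copies of the other. So the pentagon has $a^2$-corners of excesses $-2x$ and $-2y$, and its five excesses are
\[
x,\;y,\;-2x,\;-2y,\;x+y.
\]
At least one of them is $0$. If $x=0$ or $y=0$, then exactly two are $0$, contrary to our assumption on Proposition \ref{angles}. Hence $y=-x\ne0$.

For $a^3b^2$, the two $a^2$-corners have excesses $\pm2x$, so there can be no $a^3$-vertex. This contradicts Proposition \ref{edges}.

For $a^4b$, the excesses of $C,D$ are $x,-x$, and those of $A,B,E$ are $0,2x,-2x$ in some order. Then $A+B+E=2\pi$ and $|E-B|\ge 2|x|=|C-D|$. This contradicts Lemma \ref{geom}(2).

\medskip

{\bf Case} $a^5$.

Lemma \ref{geom}(1) applies with any vertex as $A$. Suppose the excesses are $0,0,0,t,-t$. We can choose $A$ so that the corners of excess $\pm t$ are $\{B,E\}$ or $\{C,D\}$. The other pair consists of equal angles, so $t=0$. The tiling is the regular dodecahedron, which is Figure \ref{t5} with $a=b=c$.

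Suppose the excesses are $0,\pm t,\pm 2t$. Since angles are positive, $0<t<\frac\pi3$. Let $V_0,\dotsc,V_4$ be the angles in cyclic order, with $V_0$ the largest. The sign rule for $(B,C,D,E)=(V_0,V_1,V_2,V_3)$ and $(V_4,V_0,V_1,V_2)$ gives $V_1<V_2$ and $V_4<V_2$. Reversing the direction gives $V_4<V_3$ and $V_1<V_3$. So the neighbors of the largest angle are the two smallest. In the same way, the neighbors of the smallest angle are the two largest. The excesses in cyclic order are therefore $-t,2t,-2t,t,0$, and we may take those of $(A,B,C,D,E)$ to be either
\[
(t,-2t,2t,-t,0)\quad\text{or}\quad(-t,0,t,-2t,2t).
\]
Both choices have $\eta=t$ and $\nu=\frac32t$. Comparing the two instances of \eqref{jpart}, we get
\[
0=\sin\bigl(\tfrac\pi3+\tfrac t2\bigr)-\sin\bigl(\tfrac\pi3-\tfrac t2\bigr)=\sin\tfrac t2,
\]
which contradicts $0<t<\frac\pi3$.
\end{proof}

\end{document}
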